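\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fD}{\mathfrak{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\large\bfseries A SHORT PROOF OF AN'S BOUND FOR $\ell$-TORSION\\ IN CLASS GROUPS OF $D_4$-QUARTIC FIELDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

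\begin{document}
\maketitle

\begin{abstract}
We give a short proof of An's bound for $\ell$-torsion in class groups of $D_4$-quartic fields whose Galois closures contain a fixed biquadratic field. The exceptional set becomes finite, and the saving in the exponent improves from $\frac{1}{6\ell}$ to $\frac{1}{2\ell}$. Our tools are Minkowski's convex body theorem and the prime number theorem for arithmetic progressions to a fixed modulus.
\end{abstract}

\section{Introduction}

In this paper we reprove and strengthen the main theorem of An \cite{An18} on class groups of $D_4$-quartic fields. The point is that the small primes needed for this theorem can be found in fixed arithmetic progressions, so there is no need to study $L$-functions that vary with the field.

Let $K$ be a number field of degree $d\ge2$, with class group $\Cl_K$ and absolute discriminant $D_K$. For an integer $\ell\ge1$, write $\Cl_K[\ell]$ for the subgroup of classes of order dividing $\ell$. Landau's estimate for the class number gives $|\Cl_K[\ell]|\ll_{d,\ep}D_K^{1/2+\ep}$. Ellenberg and Venkatesh \cite{EV07} showed that suitable prime ideals of small norm yield a saving over this, and they deduced from GRH that
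\begin{equation}\label{grh}
|\Cl_K[\ell]|\ll_{d,\ell,\ep}D_K^{\frac12-\frac{1}{2\ell(d-1)}+\ep}.
\end{equation}

A quartic field $K\subset\overline{\Q}$ is called $D_4$-quartic if its Galois closure $\widetilde K$ has dihedral Galois group of order $8$. Given a biquadratic field $Q$, put
\[
\cF_4(Q)=\{K:\ K\text{ is $D_4$-quartic},\ Q\subset\widetilde K\},\qquad
\cF_4(Q;X)=\{K\in\cF_4(Q):\ D_K\le X\}.
\]
An obtained (\ref{grh}) unconditionally for almost all members of such a family.

\begin{thm}[{\cite[Theorem 1.1]{An18}}]\label{tor}
Fix a biquadratic field $Q$ with $\cF_4(Q)\neq\emptyset$. Let $0<\ep<\frac14$ be sufficiently small and let $\ell\ge1$ be an integer. There is a number $B_1=B_1(\ell,\ep)$ such that, for each $X\ge1$, the estimate
\begin{equation}\label{toreq}
|\Cl_K[\ell]|\ll_{\ell,\ep}D_K^{\frac12-\frac1{6\ell}+\ep}
\end{equation}
holds for all $K\in\cF_4(Q;X)$ with at most $B_1X^\ep$ exceptions.
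\end{thm}

We derive this from the following stronger statement.

\begin{thm}\label{main}
Fix a biquadratic field $Q$ and an integer $\ell\ge1$. There is a number $D_0=D_0(Q,\ell)$ such that every $K\in\cF_4(Q)$ with $D_K\ge D_0$ satisfies
\begin{equation}\label{maineq}
|\Cl_K[\ell]|\ll_{\ell}D_K^{\frac12-\frac1{2\ell}}(\log D_K)^9.
\end{equation}
\end{thm}

Thus only finitely many fields are exceptional, and none are if the implied constant may depend on $Q$.

\begin{rem}\label{dep}
The field $Q$ is fixed in both theorems. In particular, the meaning of ``sufficiently small'' in Theorem \ref{tor} depends on $Q$. In \cite[Section 6]{An18} it is determined by the possible exceptional zeros of the Dirichlet $L$-functions attached to $Q$. Here it will mean $\ep\le1/D_Q$.
\end{rem}

An's proof follows the method of Pierce, Turnage-Butterbaugh and Wood \cite{PTW20} and counts primes that split completely in $K$. It uses the automorphy of dihedral Artin representations, the zero density estimate of Kowalski and Michel \cite{KM02}, and an effective Chebotarev density theorem for the family. We neither use nor reprove that Chebotarev theorem. More recently, the preprints \cite{Ope26} and \cite{Liu26} have given zero-free half-planes for Dirichlet and Hecke $L$-functions. A uniform half-plane of this kind can take the place of GRH in the proof of (\ref{grh}); see Frei, Sofos and Widmer \cite{FSW26}. That route does not require $Q$ to be fixed, but it rests on a far deeper analytic theorem.

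The work closest to ours is that of Wang \cite{Wan20}. Her \emph{forcing extensions} express the idea that a Frobenius condition in a quotient group can force splitting higher in a tower. She obtains a pointwise power saving for the octic fields $\widetilde K$, even with $Q$ varying, and compares it with An's theorem in \cite[Section 5.2]{Wan20}. We apply this idea to $K$ itself. The relevant prime ideals then have norm $p$ instead of $p^2$, and no comparison of $\Cl_K$ with $\Cl_{\widetilde K}$ is needed. Congruence conditions were likewise used to produce primes of degree one by Heath-Brown \cite{HB24} for pure cubic fields, and by Widmer \cite{Wid26} for pure fields of odd degree.

\subsection*{Outline of the method}

Let $F=\Q(\sqrt a)$ be the quadratic subfield of $K$, and write $Q=F(\sqrt b)$. In Section \ref{primes} we show that every odd prime $p\nmid D_K$ with $\left(\frac ap\right)=1$ and $\left(\frac bp\right)=-1$ is the norm of a prime ideal of $K$. These primes do not split completely in $K$, but the method of Ellenberg and Venkatesh does not need them to. For a reader willing to quote \cite[Lemma 2.3]{EV07}, as An does, this observation replaces the whole analytic part of his proof; see Remark \ref{quote}.

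To make the argument self-contained, in Section \ref{count} we prove the case of that lemma which we need. Landau bounds $|\Cl_K|$ by assigning to each class an ideal of norm $O(D_K^{1/2})$. We assign such an ideal to each \emph{pair} consisting of a torsion class and a small prime ideal, and show that each ideal is used only $O_\ell((\log D_K)^4)$ times. This requires neither the unit theorem nor the class number formula. Section \ref{pf} combines the two steps.

Throughout, $\Nm$ denotes the absolute norm of an ideal of $K$, and $\sigma$ runs over the four embeddings $K\to\C$.

\section{Primes of degree one in the family $\cF_4(Q)$}\label{primes}

Let $K\in\cF_4(Q)$. Since $K/\Q$ is not normal, $\Gal(\widetilde K/K)$ is generated by a noncentral involution $s$, and we may write
\[
\Gal(\widetilde K/\Q)=\langle r,s\mid r^4=s^2=1,\ srs^{-1}=r^{-1}\rangle.
\]
The only normal subgroup of order $2$ is $\langle r^2\rangle$, and the only subgroup of order $4$ containing $s$ is $\langle r^2,s\rangle$. Hence $K$ has a unique quadratic subfield $F$, and
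\[
K=\widetilde K^{\langle s\rangle},\qquad Q=\widetilde K^{\langle r^2\rangle},\qquad F=\widetilde K^{\langle r^2,s\rangle}\subset Q.
\]
Choose square-free integers $a,b$, depending only on the pair $(Q,F)$, with $F=\Q(\sqrt a)$ and $Q=F(\sqrt b)$. Let $\tau$ be the nontrivial automorphism of $K/F$, and define
\[
\cP_K(y)=\{\fp\subset\cO_K\text{ prime}:\ \tau\fp\neq\fp,\ \Nm\fp\le y\}.
\]

\begin{lem}\label{many}
There is a number $y_0=y_0(Q)\ge2$ such that, for all $K\in\cF_4(Q)$ and $y\ge y_0$,
\[
|\cP_K(y)|\ge\frac{y}{5\log y}-\log_2D_K.
\]
\end{lem}

\begin{proof}
Let $p\nmid D_K$ be an odd prime such that
\begin{equation}\label{cong}
\left(\frac ap\right)=1,\qquad\left(\frac bp\right)=-1.
\end{equation}
Then $p$ is unramified in $K$, and hence in $\widetilde K$. By (\ref{cong}), a Frobenius element at $p$ acts trivially on $F$ and nontrivially on $Q$, so it is $s$ or $r^2s$. These two elements are conjugate, since $rsr^{-1}=r^2s$. Thus some prime $\fP\mid p$ of $\widetilde K$ has Frobenius element $s$. Its decomposition field is $K$, so $\fp=\fP\cap\cO_K$ has norm $p$. As $\fp$ is unramified and of degree one over $F$, the prime below it splits in $K/F$. Hence $\tau\fp\ne\fp$.

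By quadratic reciprocity, (\ref{cong}) selects one quarter of the reduced residue classes modulo $4|ab|$. The prime number theorem for arithmetic progressions says that a fixed reduced class modulo $q$ contains $(1+o(1))y/(\phi(q)\log y)$ primes up to $y$; see \cite[Chapters 20--22]{Dav00}. So at least $y/(5\log y)$ odd primes $p\le y$ satisfy (\ref{cong}) once $y$ is large in terms of $a,b$. There are only three choices for $F\subset Q$, so the threshold can be taken to depend only on $Q$. Finally, at most $\log_2D_K$ primes divide $D_K$.
\end{proof}

For example, if $K=\Q(\sqrt[4]{2})$, we may take $(a,b)=(2,-1)$. The first half of the proof then says that $2$ is a fourth power modulo every prime $p\equiv7\pmod 8$.

This also explains why completely split primes are harder to find. The trivial element of $\Gal(Q/\Q)$ lifts to $1$ and $r^2$, which are not conjugate, so $Q$ alone does not decide whether a prime splits completely in $K$. The two lifts of the generator of $\Gal(Q/F)$ form a single conjugacy class, and nothing is left to decide.

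\begin{rem}\label{quote}
For a quartic field $K$ and $0<\eta<\frac1{6\ell}$, \cite[Lemma 2.3]{EV07} states the following. If $K$ has $M\ge1$ unramified prime ideals of norm at most $D_K^\eta$, none of them extended from a proper subfield, then $|\Cl_K[\ell]|\ll_{\ell,\eta,\ep}D_K^{1/2+\ep}/M$. The ideals constructed above are unramified and have prime norm, so they qualify. Taking $\eta$ close to $\frac1{6\ell}$ already gives (\ref{toreq}) for all but finitely many $K\in\cF_4(Q)$. We will not rely on this remark.
\end{rem}

\section{Counting $\ell$-torsion classes}\label{count}

We keep the notation $K,F,\tau$, fix $\ell\ge1$, and set
\begin{equation}\label{y}
y=\left(\frac{D_K^{1/2}}{16D_F}\right)^{1/\ell},\qquad \cP=\cP_K(y).
\end{equation}
This section has two results.

\begin{lem}\label{sep}
Let $\fp,\fp'\in\cP$, and let $u\in K^\times$ generate the fractional ideal $(\fp/\fp')^\ell$. If $|\sigma u|<2$ for all $\sigma$, then $\fp=\fp'$.
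\end{lem}

\begin{prop}\label{pairs}
We have $|\Cl_K[\ell]|\cdot|\cP|\ll_\ell D_K^{1/2}(\log D_K)^7$.
\end{prop}

Proposition \ref{pairs} is a form of \cite[Lemma 2.3]{EV07} for the quadratic extension $K/F$. Lemma \ref{sep} is the corresponding lower bound for heights, of a type going back to Silverman \cite{Sil84}. Applying Minkowski's theorem to a box shaped by a generator of $\fa^\ell$ is an idea from \cite{BSTTTZ20}. The pigeonhole step resembles those of \cite[Proposition 2.1]{FW21} and \cite{KT24}, where a fundamental domain for the unit lattice is subdivided.

We use three textbook facts.

\begin{enumerate}
\item[(i)] (Minkowski; \cite[Chapter I, Theorem 5.3]{Neu99}.) Let $\fa$ be a nonzero ideal of $\cO_K$. Let $c_\sigma>0$ satisfy $c_{\bar\sigma}=c_\sigma$ and $\prod_\sigma c_\sigma>D_K^{1/2}\,\Nm\fa$. Then some nonzero $x\in\fa$ has $|\sigma x|<c_\sigma$ for all $\sigma$.
\item[(ii)] (\cite[Chapter III, \S2]{Neu99}.) The different $\fD$ of $K/F$ has norm $D_K/D_F^2$, and it contains $\theta-\tau\theta$ for every $\theta\in\cO_K$.
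\item[(iii)] The number of ideals of $\cO_K$ of norm $n$ is at most the number of factorizations $n=n_1n_2n_3n_4$, since at most four prime ideals lie over each rational prime. Hence, for $Y\ge1$, at most $Y(1+\log Y)^3$ nonzero ideals have norm at most $Y$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{sep}]
Suppose that $\fp\neq\fp'$. Then $\fp$ is the only prime at which $u$ has positive valuation. Since $\tau\fp\ne\fp$, it follows that $\tau u\neq u$.

Let $\fq=\fp'\cap\cO_F$, so that $\fq\cO_K=\fp'\cdot\tau\fp'$ has norm at most $y^2$. For every $t\in\fq^\ell$ we have $tu\in\cO_K$, and so $t(u-\tau u)=tu-\tau(tu)\in\fD$ by (ii). Thus $\fD$ contains the nonzero ideal $(u-\tau u)\fq^\ell\cO_K$. Each conjugate of $u-\tau u$ has absolute value less than $4$. Taking norms and using (\ref{y}), we reach the contradiction
\[
\frac{D_K}{D_F^2}=\Nm\fD\le y^{2\ell}\prod_\sigma|\sigma(u-\tau u)|<4^4y^{2\ell}=\frac{D_K}{D_F^2}.\qedhere
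\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
We may assume that $\cP\ne\emptyset$. Then $y\ge1$, and so $2y\le2y^\ell\le D_K^{1/2}$.

For each pair $(A,\fp)\in\Cl_K[\ell]\times\cP$, choose an integral ideal $\fa$ in the class $A$ and a generator $\gamma$ of $\fa^\ell$. Since $\prod_\sigma|\sigma\gamma|^{1/\ell}=\Nm\fa$, by (i) we may also choose a nonzero $x\in\fa\fp$ with
\begin{equation}\label{box}
|\sigma x|<|\sigma\gamma|^{1/\ell}\bigl(2D_K^{1/2}\,\Nm\fp\bigr)^{1/4}\qquad\text{for all }\sigma.
\end{equation}
Define an integral ideal $\fb$ and an element $\beta$ by
\[
x\cO_K=\fa\fp\fb,\qquad\beta=x^\ell/\gamma.
\]
Then
\begin{equation}\label{rel}
A=[\fp\fb]^{-1},\qquad\beta\cO_K=(\fp\fb)^\ell.
\end{equation}
We attach to the pair the label
\[
\Phi(A,\fp)=\Bigl(\fb,\ \bigl(\lfloor\log_2|\sigma\beta|\rfloor\bigr)_\sigma\Bigr).
\]

First we show that $\Phi$ is injective. Suppose that $(A,\fp)$ and $(A',\fp')$ have the same label, and let $\beta,\beta'$ be the corresponding elements. By (\ref{rel}), $u=\beta/\beta'$ generates $(\fp/\fp')^\ell$. Since the integer parts agree, $|\sigma u|<2$ for all $\sigma$. Lemma \ref{sep} gives $\fp=\fp'$, and then $A=A'$ by (\ref{rel}).

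Next we count the labels. Multiplying the four inequalities (\ref{box}) gives $\Nm\fb<2D_K^{1/2}$. By (iii), there are $\ll D_K^{1/2}(\log D_K)^3$ possibilities for $\fb$. Also by (\ref{box}),
\[
|\sigma\beta|<\bigl(2D_K^{1/2}y\bigr)^{\ell/4}\le D_K^{\ell/4}\qquad\text{for all }\sigma.
\]
Since $\beta$ is a nonzero algebraic integer, $\prod_\sigma|\sigma\beta|\ge1$, and therefore $|\sigma\beta|\ge D_K^{-3\ell/4}$ for all $\sigma$. So each of the four integers $\lfloor\log_2|\sigma\beta|\rfloor$ takes at most $\ell\log_2D_K+2$ values. In total there are $\ll_\ell D_K^{1/2}(\log D_K)^7$ labels, which proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{tor}}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\in\cF_4(Q)$, and take $y$ and $\cP$ as in (\ref{y}). Since $D_F\le D_Q$, we have $D_K^{1/(2\ell)}/(16D_Q)\le y\le D_K$. Hence there is a number $D_0(Q,\ell)$ such that $D_K\ge D_0(Q,\ell)$ implies
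\[
y\ge y_0(Q),\qquad\log_2D_K\le\frac{y}{10\log y},\qquad16D_Q\le\log D_K.
\]
For such $K$, Lemma \ref{many} gives
\[
|\cP|\ge\frac{y}{10\log y}\ge\frac{D_K^{1/(2\ell)}}{10(\log D_K)^2}.
\]
Inserting this into Proposition \ref{pairs} yields (\ref{maineq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tor}]
Since $(\log D_K)^9\ll_\ep D_K^\ep$, the bound (\ref{maineq}) implies (\ref{toreq}) with a constant depending only on $\ell$ and $\ep$. So, for every $X$, the number of exceptions is at most the number $E(Q,\ell)$ of quartic fields with $D_K<D_0(Q,\ell)$. This number is finite by Hermite's theorem.

It remains to express the count in terms of $\ell$ and $\ep$ alone. Put
\[
B_1(\ell,\ep)=\sum_{D_{Q'}\le1/\ep}E(Q',\ell),
\]
where the sum is over biquadratic fields $Q'$ and is finite, again by Hermite's theorem. If $\ep\le1/D_Q$, then $E(Q,\ell)\le B_1(\ell,\ep)\le B_1(\ell,\ep)X^\ep$ for all $\ell\ge1$ and $X\ge1$.
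\end{proof}

\end{document}
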